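\documentclass[11pt,a4paper]{article}
\usepackage[hmargin=1.25in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
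\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\db}{\bar\partial}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\grad}{grad}
\newcommand{\pointer}[1]{\noindent{\small\slshape($\Rightarrow$ #1)}\par\smallskip}

\begin{document}
\title{Generic metrics and real forms for the Vafa--Witten equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a generic metrics theorem for the unperturbed Vafa--Witten equation on a closed oriented $4$-manifold, for every compact structure group. For a generic metric, the curvature and the self-dual form of a solution span a real subalgebra of the complexified Lie algebra, and the locally irreducible solutions with a given subalgebra are cut out transversely. For a simple group, a solution whose fields span the whole Lie algebra is either isolated and nondegenerate, or it reduces to a real form and lies on a Morse--Bott critical manifold of explicit dimension.

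The solutions that reduce to a real form generalise the $\mathrm{U}(1)$-invariant solutions of K\"ahler surfaces, and they cannot be removed by changing the metric. On a minimal surface of general type, a $\mathrm{U}(1)$-invariant solution deforms, for every metric near a K\"ahler one, into a positive-dimensional family of solutions for the split real form. This addresses a question of Cao.
\end{abstract}

\tableofcontents

\section{Introduction}

This article describes the moduli space of the Vafa--Witten equation on a closed oriented $4$-manifold when the metric is generic and the equation is left unperturbed. It also identifies what replaces, on such a manifold, the $\mathrm{U}(1)$-invariant solutions known from K\"ahler surfaces.

\subsection*{Case of a generic metric}
\pointer{Section~\ref{secGeneric}}

Let $(M,g)$ be a closed connected oriented Riemannian $4$-manifold, $G$ a compact Lie group, and $P\to M$ a principal $G$-bundle with adjoint bundle $\fg_P$. The Vafa--Witten equation \cite{VW94,Mar10} for a connection $A$ and a self-dual $2$-form $a\in\Omega^+(\fg_P)$ is
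\[
d_Aa=0,\qquad F_A^+=\tfrac12[a\times a].
\]
Its solutions are the critical points of a functional, so the expected dimension of the moduli space is zero. The instantons, for which $a=0$, are a known exception. One would like to know whether a generic metric allows any other exception. The answer depends on the following two subbundles.

\begin{definition*}
The \emph{spans} of a solution are the smallest $A$-parallel subbundles $\fk,\fp\subset\fg_P$ that contain the values of $F_A$ and of $a$, respectively.
\end{definition*}

\begin{theorem*}[informal]
Let $g$ be generic. Then $\fk\oplus\ii\fp\subset\fg_P\otimes\C$ is closed under the Lie bracket, for every solution. If $\fg$ is simple and $\fk+\fp=\fg_P$, then exactly one of the following holds.
\begin{enumerate}
\item $\fk=\fp=\fg_P$, and the solution is isolated and nondegenerate.
\item $\fk\oplus\ii\fp$ is a real form of $\fg_P\otimes\C$. All nearby solutions reduce to the same real form, and they form a Morse--Bott critical manifold of dimension
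\[
2p_1(\fp)-2p_1(\fk)+\tfrac12(\rk\fp-\rk\fk)\bigl(\chi(M)+\sigma(M)\bigr).
\]
\end{enumerate}
\end{theorem*}
\pointer{Theorem~\ref{thmMain}, which also covers solutions with smaller spans}

For $a=0$ and $G=\mathrm{SU}(2)$ or $\mathrm{SO}(3)$, this is the generic metrics theorem of Freed and Uhlenbeck \cite{FU84}. Our subject is $a\neq0$. The transversality results that we know of in that case modify the equation and concern $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$. Tanaka \cite{Tan14} perturbs the equation on symplectic $4$-manifolds. Guan \cite{Gua22a,Gua22b} uses several perturbation terms on general $4$-manifolds. Dai and Guan \cite{DG25} add a single term linear in $a$, and treat the solutions for which $a$ has rank three at some point. In all these works the perturbed moduli space is zero-dimensional. We shall see that changing only the metric cannot achieve this.

The Sard--Smale argument reduces transversality to the study of Jacobi fields that the metric cannot detect. These satisfy a bilinear identity. To exploit it, we write the equation locally as an evolution equation that is linear in ten functions equivalent to the metric. When the Taylor coefficients of these functions are algebraically independent, a polynomial identity satisfied by a solution is also preserved by the evolution for \emph{every other} choice of the ten functions (Lemma~\ref{lemIdentity}). A few such choices show that the product of two fields spans the whole tensor product of their spans (Proposition~\ref{propLocal}). This works for any Lie algebra, so we can apply it to Jacobi fields by adjoining a nilpotent parameter to $\fg$.

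The variables of the evolution equation are analogous to those of Ashtekar \cite{Ash86}. Counting jets to exclude overdetermined conditions for a generic metric is an established idea, see for example \cite{KM16}. The statement on products plays the part of Petri's condition in the work of Wendl \cite{Wen23} and of Doan and Walpuski \cite{DW20}, and the last assertion of Theorem~\ref{thmMain} is an analogue of their super-rigidity.

\subsection*{Case of small structure groups}
\pointer{Section~\ref{secSmall}}

For $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$ the theorem accounts for all locally irreducible solutions. They fall into three open and closed parts: instantons, solutions for $\mathfrak{sl}(2,\R)$, and isolated points. The theorem also accounts for all irreducible solutions on a $\mathrm{PU}(n)$-bundle that does not lift to $\mathrm{SU}(n)$, if $n$ is prime and $M$ is simply connected.

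\subsection*{Motivation, implications for $\mathrm{U}(1)$-invariant solutions}
\pointer{Section~\ref{secKaehler}}

On a K\"ahler surface the moduli space carries a $\mathrm{U}(1)$-action. Tanaka and Thomas \cite{TT20} define their invariants by localising to the fixed locus of its complexification. Cao \cite{Cao26} observed that the form $a$ of an invariant solution is ``parascalar'', a pointwise condition that makes sense on any $4$-manifold. He then proved that a nonzero closed parascalar form forces the metric to admit a compatible complex structure, defined up to sign. So this condition does not extend $\mathrm{U}(1)$-invariance to general metrics, and he asked whether such solutions disappear or deform when a K\"ahler metric is perturbed.

The subgroup $\{\pm1\}\subset\mathrm{U}(1)$ acts on every $4$-manifold, by $a\mapsto-a$. Its fixed points satisfy $\fk\cap\fp=0$, which is the second alternative above. We show that this alternative occurs with $a\neq0$ for open sets of metrics.

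\begin{theorem*}[informal]
Let $M$ be a minimal complex surface of general type with a K\"ahler metric $g_0$, and let $G$ be simple of adjoint type with exponents $n_j$. There is a $\mathrm{U}(1)$-invariant solution that deforms, for every metric near $g_0$, into a family of solutions for the split real form. The dimension of the family is $2\sum_j h^0(K_M^{\,n_j+1})$.
\end{theorem*}
\pointer{Theorem~\ref{thmPersist}}

This family is a four-dimensional counterpart of the Hitchin component \cite{Hit87,Hit92}. We prove nothing about compactness, and so we do not define an invariant.

\section{Cartan pairs}\label{secCartan}

This section collects the algebra that we need.

\begin{definition}
A \emph{Cartan pair} in a finite-dimensional real Lie algebra $\fh$ is a pair of subspaces $(\fk,\fp)$ with
\[
[\fk,\fk]\subset\fk,\qquad[\fk,\fp]\subset\fp,\qquad[\fp,\fp]\subset\fk .
\]
Equivalently, $\fl:=\fk\oplus\ii\fp$ is a real subalgebra of $\fh\otimes\C$. The subspaces $\fk$ and $\fp$ are allowed to intersect.
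\end{definition}

\begin{lemma}\label{lemAlgebra}
Let $G$ be compact. Let $(\fk,\fp)$ be a Cartan pair in $\fg$ such that $\fs:=\fk+\fp$ has zero centraliser in $\fg$.
\begin{enumerate}
\item $\fg$, $\fs$ and $\fl$ are semisimple, and $\fl$ has zero centraliser in $\fg\otimes\C$.
\item If $\fs=\fg$, then $\fp^\perp\subset\fk$ and $\fk^\perp\subset\fp$ for the Killing form. If moreover $\fg$ is simple, then either $\fk=\fp=\fg$ or $\fl$ is a real form of $\fg\otimes\C$.
\item The subgroup $N\subset G$ that preserves $\fk$ and $\fp$ has Lie algebra $\fk$. There are only countably many such pairs up to conjugation.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebras $\fg$ and $\fs$ are of compact type and have no centre, so they are semisimple. The intersection $\mathfrak{j}=\fk\cap\fp$ is an ideal of $\fs$. Let $\fs_0$ be the complementary ideal, and put $\fk_0=\fk\cap\fs_0$ and $\fp_0=\fp\cap\fs_0$. Then $\fk=\mathfrak{j}\oplus\fk_0$ and $\fp=\mathfrak{j}\oplus\fp_0$, and $\fs_0=\fk_0\oplus\fp_0$ is the eigenspace decomposition of an involutive automorphism. So $\mathfrak{j},\fk_0,\fp_0$ are mutually orthogonal for the Killing form of $\fs$, and $\fl$ is the direct sum of $\mathfrak{j}\otimes\C$ and a real form of $\fs_0\otimes\C$. The complex span of $\fl$ is $\fs\otimes\C$. This proves 1 and 2.

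If $x\in\fg$ normalises $\fk$ and $\fp$, then $\ad x$ is a derivation of $\fl$, hence inner. By 1, $x\in\fl\cap\fg=\fk$. Finally, $\fp$ is determined by $\fk$, $\fs$ and one of the finitely many ideals of $\fs$. Both $\fk$ and $\fs$ are Lie algebras of closed subgroups. A compact Lie group has only countably many conjugacy classes of closed subgroups \cite{Pal60}, and we apply this to $G$ and then to the subgroup with Lie algebra $\fs$.
\end{proof}

\section{Case of a generic metric}\label{secGeneric}

\subsection{Introduction}

\subsubsection*{Preliminaries: The equation and its linearisation}

Let $(M,g)$ be a closed connected oriented smooth Riemannian $4$-manifold. Throughout, $(i,j,k)$ denotes a cyclic permutation of $(1,2,3)$. An oriented orthonormal coframe gives a frame $\omega^i=e^j\wedge e^k+e^i\wedge e^4$ of the bundle $\Lambda^+$ of self-dual forms. The cross product on $\Lambda^+$ is defined by $\omega^i\times\omega^j=\omega^k$.

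Let $P\to M$ be a principal bundle. For now its structure group may be any Lie group, with Lie algebra $\fh$, because the proof needs noncompact groups. A \emph{solution} is a smooth pair $\Phi=(A,a)$, with $a\in\Omega^+(\fh_P)$, satisfying\footnote{This is the equation of \cite{Mar10,Cao26} after $a$ is multiplied by a positive constant. We omit the $0$-form component of the original equation. For a compact group and a closed manifold it is parallel and commutes with $a$ \cite[Section~2.1]{Mar10}, so it vanishes for locally irreducible solutions.}
\begin{equation}\label{eqVW}
d_Aa=0,\qquad F_A^+=\tfrac12[a\times a].
\end{equation}
If $a=\sum a_i\omega^i$ and $F_A^+=\sum F_i\omega^i$, the second equation reads $F_i=[a_j,a_k]$.

The \emph{spans} of $\Phi$ are the smallest parallel subbundles $\fk,\fp\subset\fh_P$ that contain the values of $F_A$ and of $a$, respectively. More generally, we say that $\Phi$ \emph{takes values in} a pair of parallel subbundles $(\fk,\fp)$ if $\fk$ contains the values of $F_A$ and $\fp$ contains those of $a$.

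A \emph{Jacobi field} is a solution $\Psi=(\alpha,b)\in\Omega^1(\fh_P)\oplus\Omega^+(\fh_P)$ of the linearisation of \eqref{eqVW} at $\Phi$. The infinitesimal gauge transformations $d^0_\Phi\xi=(d_A\xi,[a,\xi])$ are Jacobi fields. Let $H^1_\Phi$ be the space of Jacobi fields modulo $\im d^0_\Phi$.

\begin{definition}\label{defIrred}
Let the structure group $G$ be compact. A solution with spans $(\fk,\fp)$ is \emph{locally irreducible} if $\fk+\fp$ has zero centraliser in $\fg_P$. It is \emph{full} if in addition $\fk+\fp=\fg_P$.

A solution with values in a Cartan pair $(\fk,\fp)$ is \emph{unobstructed} in this pair if every Jacobi field in $\Omega^1(\fp)\oplus\Omega^+(\fk)$ lies in $\im d^0_\Phi$.
\end{definition}

If $d^0_\Phi\xi=0$, then the centraliser of $\xi$ is a parallel subbundle containing the values of $F_A$ and $a$. So $d^0_\Phi$ is injective for a locally irreducible solution. The converse holds if $M$ is simply connected, because the centraliser of $\fk+\fp$ is a flat subbundle. For a locally irreducible solution $\fg$ is semisimple, and we use minus the Killing form as inner product $\langle\cdot,\cdot\rangle$.

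Solutions ``near $\Phi$'' are always taken in the Coulomb slice through $\Phi$. The moduli space is locally the quotient of the set of these by the finite stabiliser of $\Phi$. Put
\begin{equation}\label{eqDim}
d(\fk,\fp):=2p_1(\fp)-2p_1(\fk)+\tfrac12(\rk\fp-\rk\fk)\bigl(\chi(M)+\sigma(M)\bigr),
\end{equation}
where Pontryagin classes are evaluated on $[M]$.

\subsubsection*{Main results}

Fix a metric $g_*$ and a nonempty open set $M_0\subset M$. Let $\mathscr{M}$ be the space of smooth metrics that agree with $g_*$ outside $M_0$, with the $C^\infty$ topology. Taking $M_0=M$ gives the space of all metrics.

\begin{theorem}\label{thmMain}
There is a residual subset of $\mathscr{M}$ whose elements $g$ have the following properties. Let $G$ be any compact Lie group, $P$ any principal $G$-bundle, and $\Phi$ any solution, with spans $(\fk,\fp)$.
\begin{enumerate}
\item $(\fk,\fp)$ is a Cartan pair.
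\item If $\Phi$ is locally irreducible, then it is unobstructed in $(\fk,\fp)$. The solutions near $\Phi$ in $\Phi+\bigl(\Omega^1(\fk)\oplus\Omega^+(\fp)\bigr)$ form a smooth manifold of dimension $d(\fk,\fp)$.
\item If $\Phi$ is full, then this manifold contains all solutions near $\Phi$, and its tangent space at $\Phi$ is $H^1_\Phi$.
\item If $\Phi$ is locally irreducible and $\fk=\fp$, then $H^1_\Phi=0$. In particular $\Phi$ is isolated.
\end{enumerate}
\end{theorem}

Assertion 3 is the Morse--Bott property. Together with Lemma~\ref{lemAlgebra}, it gives the dichotomy stated in the introduction.

\begin{remark}
The theorem also describes solutions that are not locally irreducible. By 1, $\fk+\fp$ is a parallel bundle of Lie algebras of compact type, so it is the sum of its centre and a semisimple part $\fs'$. The component of $\Phi$ in the centre solves linear equations. The component in $\fs'$ is a full solution for the compact group $\operatorname{Aut}(\fs')$.
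\end{remark}

\paragraph*{Organisation of section}
Subsection~\ref{subKuranishi} sets up the local deformation theory. Subsection~\ref{subEvolution} rewrites the equation as an evolution equation and singles out the ``transcendental'' metrics. The main work is in Subsections~\ref{subIdentities} and~\ref{subSpans}, which determine the spans on a small open set. Subsection~\ref{subUCP} extends the result to $M$. Subsection~\ref{subJacobi} applies it to Jacobi fields, and Subsection~\ref{subFinish} completes the proof.

\subsection{The functional, local deformation theory}\label{subKuranishi}

Given an invariant symmetric bilinear form $\kappa$ on $\fh$, put
\[
W^\kappa_g(A,a)=\int_M\kappa(F_A\wedge a)-\tfrac16\,\kappa([a\times a]\wedge a).
\]
We drop the superscript when $\kappa=\langle\cdot,\cdot\rangle$. In that case the critical points are the solutions, and the kernel of the Hessian consists of the Jacobi fields.

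For another metric $g'$, the bundle $\Lambda^+_{g'}$ is the graph of a map $\Gamma\colon\Lambda^+_g\to\Lambda^-_g$, and we identify it with $\Lambda^+_g$. Then
\[
W^\kappa_{g'}(A,a)=\int_M\kappa\bigl(F_A\wedge(a+\Gamma a)\bigr)-f\,\kappa([a_1,a_2],a_3)\,\mathrm{vol}_g
\]
for a positive function $f$ that depends only on $g$ and $g'$. The map $\Gamma$ is equivalent to the conformal class of $g'$. Replacing $g'$ by $e^{2h}g'$ multiplies the cross product, and hence $f$, by $e^{-2h}$. So $\Gamma$ and $f$ can be varied freely and independently. We write $\dot W^\kappa$ for the derivative of $W^\kappa_g$ along a variation $\dot g$.

\begin{lemma}\label{lemStress}
Let $\Phi$ be a solution and $U\subset M$ an open set. Suppose $\dot W^\kappa(\Phi)=0$ for all $\dot g$ supported in $U$. Then on $U$ every component of $F_A$ is $\kappa$-orthogonal to every component of $a$.
\end{lemma}
\begin{proof}
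Varying $\Gamma$ gives the claim for the components of $F_A^-$. Varying $f$ gives $\kappa([a_1,a_2],a_3)=0$. By \eqref{eqVW} and invariance, $\kappa(F_i,a_l)=\delta_{il}\,\kappa([a_1,a_2],a_3)=0$.
\end{proof}

Now let $G$ be compact, and let $\Phi$ be a locally irreducible solution for $g$. For subbundles $\mathfrak{u},\mathfrak{u}'\subset\fg_P$ put
\[
\cE(\mathfrak{u},\mathfrak{u}')=\Omega^1(\mathfrak{u})\oplus\Omega^+(\mathfrak{u}')\oplus\Omega^0(\mathfrak{u}').
\]
We complete these spaces in $L^2_3$ when they are domains and in $L^2_2$ when they are targets. For $g'$ near $g$, define a map from $\cE(\fg_P,\fg_P)$ to itself by
\[
\cF_{g'}(\Psi,c)=\bigl(\grad W_{g'}(\Phi+\Psi)+d^0_{\Phi+\Psi}c,\ (d^0_\Phi)^*\Psi\bigr).
\]
The gradient and the adjoint are taken with respect to $g$. By gauge invariance, the two summands in the first entry are orthogonal. Also $d^0_{\Phi+\Psi}$ is injective for small $\Psi$. So the small zeros of $\cF_{g'}$ have $c=0$, and they are the $g'$-solutions in the Coulomb slice. They are smooth by elliptic regularity.

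The derivative $\cD$ of $\cF_g$ at $0$ is self-adjoint. Up to terms of order zero it is
\[
(\alpha,b,c)\mapsto(d_A^*b+d_Ac,\ d_A^+\alpha,\ d_A^*\alpha),
\]
so it is elliptic. Its kernel consists of the pairs $(\Psi,0)$ with $\Psi$ a Jacobi field and $(d^0_\Phi)^*\Psi=0$, and is isomorphic to $H^1_\Phi$.

Suppose $\Phi$ takes values in a Cartan pair $(\fk,\fp)$. The bracket relations show that $\cF_{g'}$ restricts to a map
\[
\cF^{\,0}_{g'}\colon\cE(\fk,\fp)\to\cE(\fp,\fk),
\]
and that $\cD$ also maps $\cE(\fp,\fk)$ to $\cE(\fk,\fp)$. Let $\cD^0$ be the derivative of $\cF^{\,0}_g$ at $0$. Its cokernel is $\ker\cD\cap\cE(\fp,\fk)$. This is the space of Jacobi fields in $\Omega^1(\fp)\oplus\Omega^+(\fk)$ that are orthogonal to $d^0_\Phi\Omega^0(\fp)$. Hence $\cD^0$ is surjective if and only if $\Phi$ is unobstructed. In the same way, if $\cF^{\,0}_{g'}$ has surjective derivative at a small zero, then the corresponding solution is unobstructed.

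On a real vector bundle $\mathfrak{u}$, the operator $d_A^+\oplus d_A^*$ has index $-2p_1(\mathfrak{u})-\frac12(\chi+\sigma)\rk\mathfrak{u}$ \cite{AHS78}. So $\cD^0$ has index $d(\fk,\fp)$.

\begin{lemma}\label{lemKuranishi}
Let $\Phi$ be locally irreducible, and unobstructed in a Cartan pair $(\fk,\fp)$. For all $g'$ near $g$, the zeros of $\cF^{\,0}_{g'}$ near $0$ form a nonempty manifold of dimension $d(\fk,\fp)$. If $\fk+\fp=\fg_P$, then $\ker\cD=\ker\cD^0$, and these are all the zeros of $\cF_{g'}$ near $0$.
\end{lemma}
\begin{proof}
The first statement is the implicit function theorem. Suppose $\fk+\fp=\fg_P$. The image of $\cD$ contains $\cE(\fp,\fk)$, so Lemma~\ref{lemAlgebra} gives
\[
\ker\cD\subset\cE(\fp^\perp,\fk^\perp)\subset\cE(\fk,\fp).
\]
Let $\Pi$ be the orthogonal projection onto $\im\cD$. Near $0$, the zero sets of $\cF^{\,0}_{g'}$ and of $\Pi\cF_{g'}$ are graphs over the same ball in $\ker\cD$. The first is contained in the second, so they coincide. The zero set of $\cF_{g'}$ lies between them.
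\end{proof}

\subsection{Evolution equation, transcendental metrics}\label{subEvolution}

Fix an open coordinate box $U\subset M_0$ with oriented coordinates $(t,y^1,y^2,y^3)$, and let $\mathrm{vol}_0$ be the coordinate volume form. Write a $2$-form on $U$ as
\[
\sum_iE^i\,dy^j\wedge dy^k+dt\wedge\sum_ie_i\,dy^i .
\]
The wedge product of two such forms is $\sum_i(e_iE'^i+e'_iE^i)\,\mathrm{vol}_0$. Conformal classes correspond to maximal positive subspaces $\Lambda^+$ for this pairing. These are the graphs $e_i=\sum_l\mu_{il}E^l$ of the $3\times3$ matrices $\mu$ with positive definite symmetric part.

Let $\theta_l$ be the self-dual form with $E^i=\delta^i_l$, and define $\rho$ by $(\theta_1\times\theta_2)\wedge\theta_3=\rho\,\mathrm{vol}_0$. The function $\rho$ is nowhere zero, and it is multiplied by $e^{-2h}$ when $g$ is multiplied by $e^{2h}$. So at each point, $g\mapsto m_g:=(\mu,\rho)$ is a diffeomorphism onto an open subset of $\R^{10}$.

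\begin{definition}
The metric $g$ is \emph{transcendental} if, at every point of $U$ with rational coordinates, the partial derivatives of all orders of the ten components of $m_g$ are algebraically independent over $\mathbb{Q}$.
\end{definition}

The nonvanishing of one nonzero rational polynomial in these derivatives at one point is an open and dense condition. So the transcendental metrics are residual in $\mathscr{M}$.

Let $(A,a)$ be a solution with any structure group. Trivialise $P$ over $U$ so that $A=\sum A_i\,dy^i$. Put $\nabla_i=\partial/\partial y^i+A_i$ and $B^i=F_{jk}$, and write $a=\sum E^i\theta_i$. Collect the $A_i$ and $E^i$ into a vector-valued function $u$. For \emph{any} smooth map $m=(\mu,\rho)\colon U\to\R^{10}$, define $X_mu$ by
\begin{equation}\label{eqX}
\begin{aligned}
X_mA_i&=-\sum_l\mu_{li}B^l+\rho\,[E^j,E^k],\\
X_mE^i&=\sum_l\bigl(\nabla_j(\mu_{kl}E^l)-\nabla_k(\mu_{jl}E^l)\bigr).
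\end{aligned}
\end{equation}
Wedge the second equation of \eqref{eqVW} with $\theta_i$, and split $d_Aa$ into its parts with and without $dt$. This gives
\begin{equation}\label{eqEvolution}
\partial_tu=X_{m_g}u,\qquad\sum_i\nabla_iE^i=0 .
\end{equation}
We also have the Bianchi identity $\sum_i\nabla_iB^i=0$.

\subsection{First step of proof: Varying an identity}\label{subIdentities}

From here to the end of Subsection~\ref{subJacobi}, $g$ is transcendental.

Let $\Theta$ be a polynomial, with real coefficients, in finitely many $y$-derivatives of the components of $u$. Define
\begin{equation}\label{eqVariation}
X_m\Theta:=\frac{d}{d\tau}\Big|_{\tau=0}\Theta(u+\tau X_mu)=\sum_{I,\lambda}\Theta_{I,\lambda}(u)\,\partial_y^Im_\lambda .
\end{equation}
Here $I$ is a multi-index and $1\le\lambda\le10$. The sum is finite, and the $\Theta_{I,\lambda}$ are again polynomials in $y$-derivatives of $u$.

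\begin{lemma}\label{lemIdentity}
If $\Theta(u)=0$ on an open set $V\subset U$, then $X_m\Theta=0$ on $V$ for every $m$.
\end{lemma}
\begin{proof}
Order the pairs $(I,\lambda)$ by $|I|$, then lexicographically by $I$, then by $\lambda$. This order is preserved by adding a fixed multi-index. Suppose the lemma fails, and let $(I_0,\lambda_0)$ be the largest pair for which $\Theta_{I,\lambda}(u)$ is not identically zero on $V$. Choose a rational point $x\in V$ with $\Theta_{I_0,\lambda_0}(u)(x)\ne0$.

For the rest of the proof write $m=m_g$. By \eqref{eqEvolution},
\begin{equation}\label{eqRelation}
\sum_{(I,\lambda)\le(I_0,\lambda_0)}\Theta_{I,\lambda}(u)\,\partial_y^Im_\lambda=\partial_t\bigl(\Theta(u)\bigr)=0\quad\text{on }V.
\end{equation}
Induction on $p$, using \eqref{eqEvolution}, shows that $\partial_t^p\partial_y^Ju$ is a polynomial in
\begin{itemize}
\item the $\partial_y^Iu$ with $|I|\le p+|J|$, and
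\item the $\partial_t^q\partial_y^Im$ with $q<p$ and $q+|I|\le p+|J|$.
\end{itemize}
Its coefficients lie in the field generated by the structure constants of $\fh$.

Apply $\partial_t^p\partial_y^J$ to \eqref{eqRelation}, where $p+|J|\le n$, and evaluate at $x$. There is a constant $c$, independent of $n$, such that only derivatives of order at most $n+c$ occur. The resulting equation expresses $\partial_t^p\partial_y^{I_0+J}m_{\lambda_0}(x)$ as a rational function of
\begin{itemize}
\item the structure constants and the coefficients of $\Theta$,
\item the numbers $\partial_y^Iu(x)$ with $|I|\le n+c$, and
\item derivatives $\partial_t^q\partial_y^Im_\lambda(x)$ with $q<p$, or with $q=p$ and $(I,\lambda)<(I_0+J,\lambda_0)$.
\end{itemize}
The first two items comprise $O(n^3)$ numbers. The derivatives in the third item precede the one being expressed, in the order that compares first $q$ and then $(I,\lambda)$.

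Let $N_n$ be the number of derivatives of components of $m$ of order at most $n+c$. We can eliminate $\binom{n+4}{4}$ of them successively, one for each $(p,J)$. So their values at $x$ lie in a field of transcendence degree at most
\[
N_n-\tbinom{n+4}{4}+O(n^3).
\]
For large $n$ this is less than $N_n$, although the $N_n$ values are algebraically independent. This is a contradiction.
\end{proof}

For an open set $V\subset U$, let $\cO(V)$ be the algebra of functions $\Theta_1(u)/\Theta_2(u)$ on $V$, where $\Theta_2(u)$ is nowhere zero. By Lemma~\ref{lemIdentity}, formula \eqref{eqVariation} and the quotient rule give a \emph{well-defined} derivation
\[
X_m\colon\cO(V)\to C^\infty(V).
\]
It commutes with $\partial/\partial y^i$ and with restriction to smaller open sets. For fixed $f\in\cO(V)$, the map $m\mapsto X_mf$ is a linear differential operator involving only $y$-derivatives. Moreover $X_{m_g}=\partial_t$, and
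\begin{equation}\label{eqXB}
X_m(\nabla_is)=\nabla_i(X_ms)+(X_mA_i)\,s,\qquad X_mB^i=\nabla_jX_mA_k-\nabla_kX_mA_j .
\end{equation}
Here $s$ is any function with values in a representation of $\fh$ and with entries in $\cO(V)$.

\subsection{Spans on a small open set}\label{subSpans}

For $n\in\{1,2,3\}$, let $T_n$ be the derivation $X_m$ with $\rho=0$ and $\mu_{pq}=\epsilon_{npq}$, the alternating symbol. From \eqref{eqX}, \eqref{eqXB} and the two divergence identities we get
\[
T_nA_i=F_{ni},\qquad T_nE^i=\nabla_nE^i,\qquad T_nB^i=\nabla_nB^i .
\]
Call a function $s$ as above \emph{covariant} if $T_ns=\nabla_ns$ for all $n$. Tensor products of covariant functions are covariant. So are their covariant derivatives, because $T_n\nabla_is=\nabla_i\nabla_ns+F_{ni}s=\nabla_n\nabla_is$.

\begin{lemma}\label{lemLine}
Let $s$ be covariant on a nonempty open set $V$. After $V$ is replaced by a smaller nonempty connected open set, the following hold.
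\begin{enumerate}
\item The functions $\nabla_3^ps$, $p\ge0$, span a subbundle $\cS(s)$.
\item If $v$ is a section of $\cS(s)$ with entries in $\cO(V)$, then $X_mv$ is a section of $\cS(s)$ for every $m$.
\item $\cS(s)$ is parallel in all four directions. It is therefore the smallest parallel subbundle containing $s$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $r$ be the largest integer such that $s,\nabla_3s,\dots,\nabla_3^{r-1}s$ are linearly independent at some point. Shrink $V$ so that one of their $r\times r$ minors is nowhere zero. They are then a frame of a $\nabla_3$-invariant subbundle $\cS=\cS(s)$. This proves 1.

By Cramer's rule, a section of $\cS$ with entries in $\cO(V)$ is a combination of this frame with coefficients in $\cO(V)$. Let $\mathcal{Q}$ be the quotient of the ambient trivial bundle by $\cS$. Since $X_m$ is a derivation, $v\mapsto X_mv\bmod\cS$ is $\cO(V)$-linear. It is therefore given by a section $\Sigma_m$ of $\operatorname{Hom}(\cS,\mathcal{Q})$, and $m\mapsto\Sigma_m$ is a linear differential operator. The derivative $\nabla_3$ acts on $\cS$ and on $\mathcal{Q}$, and \eqref{eqXB} gives
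\[
(\nabla_3\Sigma_m)(v)=\nabla_3(\Sigma_mv)-\Sigma_m(\nabla_3v)=-(X_mA_3)\,v\bmod\cS .
\]
By \eqref{eqX}, the right-hand side involves no derivatives of $m$. If $m\mapsto\Sigma_m$ were a nonzero operator of order $e\ge0$, the left-hand side would have order exactly $e+1$. Hence $\Sigma_m=0$, which is 2.

The frame is covariant, and in our trivialisation $\nabla_t=\partial_t=X_{m_g}$. So 3 follows from 2, applied to $T_1$, $T_2$, $T_3$ and $X_{m_g}$.
\end{proof}

\begin{proposition}\label{propLocal}
There is a nonempty connected open set $V\subset U$ over which the spans $(\fk,\fp)$ of $\Phi|_V$ form a Cartan pair and satisfy
\[
\cS(B^1\otimes E^1)=\fk\otimes\fp,\qquad\cS(E^2\otimes E^1)=\fp\otimes\fp .
\]
\end{proposition}
\begin{proof}
Choose $V$ so that Lemma~\ref{lemLine} holds for each of $B^i$, $E^i$, $B^1\otimes E^1$ and $E^2\otimes E^1$.

\emph{Identifying the spans.} We know that $X_mE^i\in\cS(E^i)$. At a given point, take $m$ to vanish, with $\partial_j\mu_{kl}=1$ as its only nonzero first derivative. Then \eqref{eqX} shows $E^l\in\cS(E^i)$. So the three bundles $\cS(E^i)$ coincide, and they equal $\fp$.

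Similarly $X_mB^i\in\cS(B^i)$. Take $m$ to vanish at the point, with either $\partial_j\mu_{lk}$ or $\partial_j\rho$ as its only nonzero first derivative. Then \eqref{eqXB} shows that $B^l$ and $[E^i,E^j]$ lie in $\cS(B^i)$. So the three bundles $\cS(B^i)$ coincide and contain all brackets $[E^i,E^j]$. By \eqref{eqEvolution} they also contain the remaining curvature components $\partial_tA_i$. Hence they equal $\fk$.

\emph{Products.} Let $X=X_m$, where $\mu_{21}=-1$ and all other entries of $m$ are zero. Then
\[
XA_2=XA_3=0,\qquad XB^1=0,\qquad XE^2=0,\qquad XE^1=\nabla_3E^1 .
\]
Let $S$ be $B^1$ or $E^2$. It follows that
\[
X(S\otimes\nabla_3^pE^1)=S\otimes\nabla_3^{p+1}E^1 .
\]
By Lemma~\ref{lemLine} and induction on $p$, the bundle $\cS(S\otimes E^1)$ contains $S\otimes\fp$. The vectors $v$ with $v\otimes\fp\subset\cS(S\otimes E^1)$ form a parallel subbundle. It contains $S$, and hence $\cS(S)$. So $\cS(S\otimes E^1)\supset\cS(S)\otimes\fp$, and the opposite inclusion is clear.

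\emph{Bracket relations.} The curvature preserves every parallel subbundle. So the common normaliser of $\fk$ and $\fp$ is a parallel subbundle containing the values of $F_A$, and hence containing $\fk$. The preimage of $\fk$ under the bracket $\fh\otimes\fh\to\fh$ is parallel and contains $E^2\otimes E^1$. So it contains $\fp\otimes\fp$.
\end{proof}

\subsection{Unique continuation}\label{subUCP}

The next lemma holds for every metric. Its proof follows the argument for reducible instantons in \cite[Lemma~4.3.21]{DK90}, with the method of Agmon and Nirenberg \cite{AN67}.

\begin{lemma}\label{lemUCP}
Suppose a solution takes values in a Cartan pair over some nonempty connected open set. Then this pair extends to a parallel Cartan pair on the universal cover of $M$, and the solution takes values in it everywhere.
\end{lemma}
\begin{proof}
We show that a germ of such a pair at $x$ extends over every geodesic ball about $x$ whose radius is less than the injectivity radius of $M$. The germ can then be continued along every path. The continuation is unique because the subbundles are parallel, and the lemma follows.

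Use the radial gauge at $x$. Near $x$, the subbundles $\fk$ and $\fp$ are constant subspaces of $\fh$. The connection form is an integral of $F_A$ along rays, so it is $\fk$-valued near $x$. Write $a=dr\wedge e+*e$, where $*$ is the Hodge star of the sphere of radius $r$. On these spheres, \eqref{eqVW} gives
\[
\partial_rA=-{*dA}+q_1(A,A)+q_2(e,e),\qquad\partial_re={*de}+q_3(A,e)+\ell(e).
\]
Each $q_n$ is a pointwise bilinear map on forms tensored with the Lie bracket. The linear map $\ell$ acts only on the form part.

Let $z=(A\bmod\fk,\ e\bmod\fp)$, and fix inner products on $\fh/\fk$ and $\fh/\fp$. The bracket relations give
\[
\partial_rz=Dz+w,\qquad D=(-{*d},{*d}),\qquad|w|\le C|z|,
\]
on any compact interval of positive radii. We have $z=0$ for small $r$, and we claim that $z=0$ throughout.

Use the $L^2$ inner product of the sphere of radius $r$. Then $(Dz,z)$ is a difference of two integrals of the form $\int\langle z_n\wedge dz_n\rangle$, which do not involve the metric. So its $r$-derivative is $2(Dz,\partial_rz)$. Where $z\neq0$, put $\nu=(Dz,z)/\|z\|^2$. Then $(\log\|z\|^2)'=2\nu+O(1)$, and
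\[
\nu'=\frac{2}{\|z\|^2}\Bigl(\|Dz-\nu z\|^2+(w,Dz-\nu z)\Bigr)+O(|\nu|)\ \ge\ -C'(1+|\nu|).
\]
If $z(r_1)\ne0$, then $\nu$ stays bounded above as $r$ decreases from $r_1$. So $\log\|z\|^2$ stays bounded below, which contradicts the vanishing of $z$ for small $r$.

Thus $A$ is $\fk$-valued and $a$ is $\fp$-valued on the whole ball. The constant subbundles $\fk$ and $\fp$ are the required extension.
\end{proof}

\begin{theorem}\label{thmSpans}
Let $g$ be transcendental, and let $\Phi$ be a solution on $M$ with any structure group. Then its spans $(\fk,\fp)$ form a Cartan pair. If $\kappa$ is an invariant symmetric bilinear form with $\dot W^\kappa(\Phi)=0$ for all $\dot g$ supported in $U$, then $\kappa(\fk,\fp)=0$.
\end{theorem}
\begin{proof}
Extend the pair of Proposition~\ref{propLocal} to the universal cover by Lemma~\ref{lemUCP}. The extensions are the smallest parallel subbundles containing the values of $F_A$ and $a$, since this is already true over $V$. They are therefore invariant under deck transformations, and they descend to the spans on $M$.

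Under the assumption on $\kappa$, Lemma~\ref{lemStress} gives $\kappa(B^1,E^1)=0$ on $V$. The kernel of $\kappa\colon\fh\otimes\fh\to\R$ is parallel, so it contains $\cS(B^1\otimes E^1)=\fk\otimes\fp$ over $V$. By parallel transport it does so everywhere.
\end{proof}

\subsection{Jacobi fields not detected by the metric}\label{subJacobi}

Let $G$ be compact, and let $\Phi$ be a locally irreducible solution with spans $(\fk,\fp)$. We write $W',W'',W'''$ for the derivatives of $W_g$ in the fields, at $\Phi$.

A Jacobi field $\Psi=(\alpha,b)$ gives a solution $\Phi+\eps\Psi$ for the tangent group of $G$, whose Lie algebra is $\fg\oplus\eps\fg$ with $\eps^2=0$. Let $(\hat\fk,\hat\fp)$ be its spans. They form a Cartan pair by Theorem~\ref{thmSpans}. A parallel surjection of Lie algebra bundles maps spans onto spans, so $\hat\fk$ and $\hat\fp$ project onto $\fk$ and $\fp$.

\begin{lemma}\label{lemGraph}
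If $\hat\fk$ and $\hat\fp$ meet $\eps\fg_P$ only in zero, then $\Psi\in\im d^0_\Phi$.
\end{lemma}
\begin{proof}
In each fibre, the subalgebra $\hat\fk\oplus\ii\hat\fp$ is the graph $\{x+\eps\,\delta x\}$ of a linear map $\delta\colon\fl\to\fg\otimes\C$. Closure under brackets says that $\delta$ is a $1$-cocycle. By Lemma~\ref{lemAlgebra} and Whitehead's lemma, $\delta=[\xi,\cdot\,]$ for a unique $\xi\in\fg\otimes\C$. By uniqueness, $\xi$ is real and depends smoothly on the point.

Since $a+\eps b$ takes values in $\hat\fp$, we have $b=[\xi,a]$. Let $x$ be a local section of $\fk$ or of $\fp$. The covariant derivative of $x+\eps[\xi,x]$ with respect to $A+\eps\alpha$ is
\[
d_Ax+\eps[\xi,d_Ax]+\eps[d_A\xi+\alpha,x].
\]
The graphs are parallel, so $[d_A\xi+\alpha,x]=0$. Local irreducibility gives $\alpha=-d_A\xi$. Thus $\Psi=-d^0_\Phi\xi$.
\end{proof}

\begin{proposition}\label{propFirst}
Let $\Psi\in\Omega^1(\fp)\oplus\Omega^+(\fk)$ be a Jacobi field with $\dot W'(\Psi)=0$ for all $\dot g$ supported in $U$. Then $\Psi\in\im d^0_\Phi$.
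\end{proposition}
\begin{proof}
Put $\kappa(x+\eps y,x'+\eps y')=\langle x,y'\rangle+\langle y,x'\rangle$. This form is invariant, and $\dot W^\kappa(\Phi+\eps\Psi)=\dot W'(\Psi)=0$. By Theorem~\ref{thmSpans}, $\kappa(\hat\fk,\hat\fp)=0$.

The subbundles $\fk\oplus\eps\fp$ and $\fp\oplus\eps\fk$ are parallel for $A+\eps\alpha$. They contain the values of its curvature and of $a+\eps b$, respectively, so they contain $\hat\fk$ and $\hat\fp$.

If $\eps y\in\hat\fk$, then $y\in\fp$. On the other hand $\kappa(\eps y,\hat\fp)=0$ means that $y\perp\fp$. So $y=0$. In the same way $\hat\fp$ meets $\eps\fg_P$ only in zero. Now apply Lemma~\ref{lemGraph}.
\end{proof}

The next proposition is a second-order version, needed for assertion 4 of Theorem~\ref{thmMain}.

\begin{proposition}\label{propSecond}
Suppose $\fk=\fp=:\fs$ and $\Phi$ is unobstructed. Let $\Psi$ be a Jacobi field with values in $\fv:=\fs^\perp$. Assume that for every $\dot g$ supported in $U$ there are smooth families of $(g+\tau\dot g)$-solutions $\Phi_\tau$ and of Jacobi fields $\Psi_\tau$ at $\Phi_\tau$, starting at $\Phi$ and $\Psi$, with $\Phi_\tau-\Phi$ valued in $\fs$. Then $\Psi\in\im d^0_\Phi$.
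\end{proposition}
\begin{proof}
Differentiate the identity $(dW_g)_{\Phi+\tau\Psi}(d^0_{\Phi+\tau\Psi}\xi)=0$ twice at $\tau=0$. Since $W''(\Psi,\cdot)=0$, we get $W'''(\Psi,\Psi,d^0_\Phi\xi)=0$. As $\Phi$ is unobstructed, the kernel of $W''$ on $\fs$-valued fields is $d^0_\Phi\Omega^0(\fs)$. By ellipticity there is an $\fs$-valued field $\Psi_2$ with
\begin{equation}\label{eqSecond}
W''(\Psi_2,Z)+\tfrac12W'''(\Psi,\Psi,Z)=0\quad\text{for all $\fs$-valued }Z.
\end{equation}

Given $\dot g$, let $\dot\Phi$ be the derivative of $\Phi_\tau$. Differentiating the equations satisfied by $\Phi_\tau$ and by $\Psi_\tau$ gives
\[
\dot W'+W''(\dot\Phi,\cdot)=0,\qquad\dot W''(\Psi,\Psi)+W'''(\dot\Phi,\Psi,\Psi)=0 .
\]
Together with \eqref{eqSecond} for $Z=\dot\Phi$, these imply
\begin{equation}\label{eqSecondStress}
\dot W'(\Psi_2)+\tfrac12\dot W''(\Psi,\Psi)=0 .
\end{equation}

Now let $\eps^3=0$, and let $\fh$ be the quotient of the Lie algebra $\fs\oplus\eps\fv\oplus\eps^2\fg$ by its ideal $\eps^2\fv$. As structure group we take the semidirect product of the normaliser of $\fs$ in $G$ with the simply connected group of the nilpotent ideal $\eps\fv\oplus\eps^2\fs$. Let $\kappa$ be the coefficient of $\eps^2$ in $\langle\cdot,\cdot\rangle$, which is a well-defined invariant form on $\fh$.

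By \eqref{eqSecond}, $\Phi+\eps\Psi+\eps^2\Psi_2$ is a solution for $\fh$. By \eqref{eqSecondStress} and Theorem~\ref{thmSpans}, its spans are $\kappa$-orthogonal. Modulo $\eps^2$ they project onto the spans $\hat\fk,\hat\fp$ of $\Phi+\eps\Psi$, which lie in $\fs\oplus\eps\fv$.

Write $\hat\fk\cap\eps\fg_P=\eps\fv_0$ and $\hat\fp\cap\eps\fg_P=\eps\fv_1$. For $v\in\fv_0$ and $w\in\fv_1$, the value of $\kappa$ on any lifts of $\eps v$ and $\eps w$ is $\langle v,w\rangle$. So $\fv_0\perp\fv_1$. Both $\hat\fk$ and $\hat\fp$ project onto $\fs$, so the bracket relations give
\[
[\fs,\fv_0+\fv_1]\subset\fv_0\cap\fv_1=0 .
\]
Local irreducibility gives $\fv_0=\fv_1=0$, and Lemma~\ref{lemGraph} applies.
\end{proof}

\subsection{Finish up}\label{subFinish}

\begin{proof}[\bfseries Proof of Theorem~\ref{thmMain}]
Assertion 1 holds for every transcendental metric, by Theorem~\ref{thmSpans}.

For such a metric, a locally irreducible solution reduces to a principal bundle $Q$ whose structure group is the group $N$ of Lemma~\ref{lemAlgebra}. Call $(G,\fk,\fp,Q)$ the \emph{type} of the solution. There are countably many compact Lie groups, and each has countably many principal bundles over $M$. So by Lemma~\ref{lemAlgebra} there are countably many types up to isomorphism, and we may fix one.

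The connections on $Q$ form an affine space over $\Omega^1(\fk)$. Let $\mathcal{Z}$ be the set of pairs $(g,\Phi)$ such that $g$ is transcendental and $\Phi$ is a $g$-solution on $Q$ with spans $(\fk,\fp)$. It is second countable in the $C^\infty$ topology. So it suffices to find, for each point of $\mathcal{Z}$, a neighbourhood on which the desired conclusion holds for all metrics outside a nowhere dense subset of $\mathscr{M}$. By the slice theorem, we only need to consider solutions in the Coulomb slice.

\medskip
\emph{Assertions 2 and 3.} Let $(g,\Phi)\in\mathcal{Z}$. The Lyapunov--Schmidt reduction identifies the small zeros of $\cF^{\,0}_{g'}$ with the zeros of a smooth map
\[
\mathcal{K}_{g'}\colon\mathbb{B}\to\operatorname{coker}\cD^0 .
\]
Here $\mathbb{B}$ is a small closed ball in $\ker\cD^0$, and $g'$ lies in a neighbourhood $\mathscr{U}$ of $g$. Regular zeros correspond to regular zeros.

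An element of $\operatorname{coker}\cD^0$ is a Jacobi field $\Psi\in\Omega^1(\fp)\oplus\Omega^+(\fk)$ with $(d^0_\Phi)^*\Psi=0$. Its inner product with the derivative of $\mathcal{K}_{g'}(0)$ along $\dot g$ is $\dot W'(\Psi)$. If this vanishes for all $\dot g$ supported in $U$, then $\Psi=0$ by Proposition~\ref{propFirst}. So there is a finite-dimensional space $T$ of such variations on which the derivative of $\mathcal{K}$ in the metric is surjective at $(g,0)$. Shrink $\mathscr{U}$ and $\mathbb{B}$ so that this holds on a neighbourhood of $\mathscr{U}\times\mathbb{B}$.

The set of $g'\in\mathscr{U}$ for which $\mathcal{K}_{g'}$ has a nonregular zero in $\mathbb{B}$ is closed in $\mathscr{U}$, because $\mathbb{B}$ is compact. It has empty interior, by Sard's theorem applied to the families $g'+T$. Outside this set, all nearby solutions of the given type are unobstructed. Assertions 2 and 3 now follow from Lemma~\ref{lemKuranishi}.

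\medskip
\emph{Assertion 4.} Let the type have $\fk=\fp=\fs$. By the previous step it suffices to consider the points $(g,\Phi)\in\mathcal{Z}$ at which $\Phi$ is unobstructed. Here $d(\fs,\fs)=0$. So for $g'$ in a neighbourhood $\mathscr{U}$ of $g$, the map $\cF^{\,0}_{g'}$ has a unique small zero. It gives a solution $\Phi_{g'}$ that depends smoothly on $g'$. After shrinking $\mathscr{U}$, each $\Phi_{g'}$ is unobstructed and has spans $(\fs,\fs)$, since the ranks of the spans cannot drop under a small perturbation.

The function $h(g')=\dim H^1_{\Phi_{g'}}$ is upper semicontinuous, so $\{h>0\}$ is closed in $\mathscr{U}$. Suppose it has an interior point. Where $h$ attains its minimum over the interior, it is constant and positive on an open set. Choose a transcendental $g'$ in this open set, and a nonzero element $(\Psi,0)$ of the kernel of the operator $\cD$ of $(g',\Phi_{g'})$.

This operator preserves the splitting $\fg_P=\fs\oplus\fs^\perp$, and it is injective on the first summand. So $\Psi$ takes values in $\fs^\perp$. The kernel has constant dimension near $g'$, so $\Psi$ extends smoothly along every path of metrics through $g'$. Proposition~\ref{propSecond} shows that $\Psi$ lies in the image of $d^0$. It is also orthogonal to this image, so $\Psi=0$, a contradiction.

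Thus $\{h>0\}$ is nowhere dense. When $H^1=0$, the operator $\cD$ is invertible and the solution is isolated.
\end{proof}

\section{Case of small structure groups}\label{secSmall}

In this section $g$ belongs to the residual set of Theorem~\ref{thmMain}.

\begin{corollary}\label{corSU2}
Let $\fg=\mathfrak{su}(2)$ and $p_1=p_1(\fg_P)[M]$. Every locally irreducible solution is full, so the Morse--Bott property holds at all of them. They form three open and closed subsets, as follows.
\begin{center}
\begin{tabular}{lll}
$\fk\oplus\ii\fp$ & solutions & dimension\\[2pt]\hline
\rule{0pt}{2.6ex}$\mathfrak{su}(2)$ & $a=0$ & $-2p_1-\frac32(\chi+\sigma)$\\[2pt]
$\mathfrak{sl}(2,\R)$ & $\rk\fk=1$ and $\fp=\fk^\perp$ & $2p_1+\frac12(\chi+\sigma)$\\[2pt]
$\mathfrak{sl}(2,\C)$ & $\fk=\fp=\fg_P$ & $0$
\end{tabular}
\end{center}
If $\chi+\sigma>0$, no bundle carries solutions of both the first and the second kind.
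\end{corollary}
\begin{proof}
A proper subalgebra of $\mathfrak{su}(2)$ is abelian and has nonzero centraliser. So locally irreducible solutions are full. Lemma~\ref{lemAlgebra} gives the three cases. Nearby solutions have the same spans, by assertion 3 of Theorem~\ref{thmMain} and because the ranks cannot drop. In the second case $p_1(\fk)=0$ and $p_1(\fp)=p_1$, and \eqref{eqDim} gives the dimensions. The first two add up to $-(\chi+\sigma)$.
\end{proof}

\begin{corollary}
Let $M$ be simply connected, $n$ a prime, and $P$ a $\mathrm{PU}(n)$-bundle that does not lift to $\mathrm{SU}(n)$. Then every solution with finite stabiliser is full, so the Morse--Bott property holds at all of them.
\end{corollary}
\begin{proof}
Such a solution is locally irreducible, so $\fs=\fk+\fp$ acts irreducibly on $\C^n$. As $n$ is prime, $\fs$ is simple. The holonomy group is connected, so $P$ reduces to the connected subgroup with Lie algebra $\fs$. Since $P$ does not lift, the centre of the simply connected group $\tilde S$ of $\fs$ acts nontrivially on $\C^n$, by $n$-th roots of unity. So $n$ divides the order of this centre. For $n\ge5$ this forces $\tilde S=\mathrm{SU}(n')$ with $n\mid n'$, and $n'\le n$ gives $\fs=\mathfrak{su}(n)$. For $n\le3$ the only other candidate is $\mathfrak{so}(3)\subset\mathfrak{su}(3)$, for which the centre of $\tilde S$ has order $2$.
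\end{proof}

\section{Implications for $\mathrm{U}(1)$-invariant solutions}\label{secKaehler}

\subsection*{Preliminaries: The equation on a K\"ahler surface}

Let $(M,g_0)$ be a compact K\"ahler surface with K\"ahler form $\omega$ and canonical bundle $K$. Choose frames with $\omega=\omega^3$, so that $\omega^1+\ii\omega^2$ has type $(2,0)$. Write $a=\beta+\bar\beta+\gamma\omega$, where
\[
\beta=\tfrac12(a_1-\ii a_2)(\omega^1+\ii\omega^2),\qquad\gamma=a_3,
\]
and the bar is conjugation with respect to $\fg$. Then \eqref{eqVW} becomes
\begin{equation}\label{eqKaehler}
\db_A\beta+\partial_A\gamma\wedge\omega=0,\qquad F_A^{0,2}=-\ii[\bar\beta,\gamma],\qquad F_A\wedge\omega+\ii[\beta\wedge\bar\beta]=0 .
\end{equation}
On the solutions with $\gamma=0$, the group $\mathrm{U}(1)$ acts by multiplying $\beta$. A solution is \emph{$\mathrm{U}(1)$-invariant} if its gauge equivalence class is fixed.

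\subsection*{Relation between $\mathrm{U}(1)$-invariance and real forms}

\begin{proposition}
A $\mathrm{U}(1)$-invariant solution satisfies $\fk\cap\fp=0$. Conversely, on any $4$-manifold, let $(A,a)$ be a full solution whose spans form a Cartan pair with $\fk\cap\fp=0$. Then an automorphism of $\fg_P$ maps $(A,a)$ to $(A,-a)$.
\end{proposition}
\begin{proof}
A gauge transformation from $(A,a)$ to $(A,-a)$ acts on $\fg_P$ by a parallel automorphism that fixes $F_A$ and reverses $a$. It is therefore $+1$ on $\fk$ and $-1$ on $\fp$. For the converse, define the automorphism by these two signs.
\end{proof}

The next lemma uses the usual comparison between harmonic and holomorphic deformation theory, as in \cite{Hit87}.

\begin{lemma}\label{lemHyper}
Let $\Phi$ be a locally irreducible solution on $(M,g_0)$ with $\gamma=0$ and with values in a Cartan pair $(\fk,\fp)$. Consider the complex of holomorphic bundles
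\[
\ad\beta\colon\fp\otimes\C\longrightarrow(\fk\otimes\C)\otimes K,
\]
in degrees $0$ and $1$. If its first hypercohomology group vanishes, then $\Phi$ is unobstructed in $(\fk,\fp)$.
\end{lemma}
\begin{proof}
Extend $\langle\cdot,\cdot\rangle$ complex bilinearly. For $\xi\in\Omega^0(\fg_P)$ put
\[
q(\xi)=\int_M\ii\langle\partial_A\xi\wedge\db_A\xi\rangle\wedge\omega+\bigl\langle[\beta,\xi]\wedge[\bar\beta,\xi]\bigr\rangle .
\]
Both terms are nonnegative, and $q(\xi)=0$ only if $d^0_\Phi\xi=0$, that is, only if $\xi=0$.

Let $(\alpha,b)\in\Omega^1(\fp)\oplus\Omega^+(\fk)$ be a Jacobi field. Write $\alpha=\eta+\bar\eta$ and $b=\varphi+\bar\varphi+\dot\gamma\omega$, with $\eta$ of type $(0,1)$ and $\varphi$ of type $(2,0)$. Linearising \eqref{eqKaehler} gives
\begin{gather}
\db_A\varphi+[\eta\wedge\beta]+\partial_A\dot\gamma\wedge\omega=0,\qquad\db_A\eta=-\ii[\bar\beta,\dot\gamma],\label{eqLin1}\\
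d_A\alpha\wedge\omega+\ii[\varphi\wedge\bar\beta]+\ii[\beta\wedge\bar\varphi]=0 .\label{eqLin2}
\end{gather}
Apply $\db_A$ to the first equation in \eqref{eqLin1}, substitute the second, pair with $\dot\gamma$ and integrate. The result is $-\ii\,q(\dot\gamma)=0$, so $\dot\gamma=0$.

Now \eqref{eqLin1} says that $(\eta,\varphi)$ is a $1$-cocycle in the Dolbeault resolution of the complex. Hence $(\eta,\varphi)=(\db_A\zeta,[\beta,\zeta])$ for some $\zeta=\xi+\ii\xi'$ with $\xi,\xi'\in\Omega^0(\fp)$. Subtract $d^0_\Phi\xi$ from the Jacobi field, so that $\zeta=\ii\xi'$. Pairing \eqref{eqLin2} with $\xi'$ and integrating gives $-2q(\xi')=0$. So $\xi'=0$.
\end{proof}

\begin{theorem}\label{thmPersist}
Let $(M,g_0)$ be a minimal K\"ahler surface of general type. Let $G$ be a compact connected simple Lie group with trivial centre and exponents $n_1,\dots,n_r$. There are a $G$-bundle and a locally irreducible $\mathrm{U}(1)$-invariant solution $\Phi$ on it, with $a\ne0$, that has the following property.

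For every Riemannian metric $g$ close to $g_0$, the $g$-solutions near $\Phi$ form a nonempty smooth manifold of dimension
\[
2\sum_{j=1}^rh^0\bigl(M,K^{n_j+1}\bigr)>0 .
\]
All of them take values in a Cartan pair for which $\fk\oplus\ii\fp$ is the split real form of $\fg\otimes\C$.
\end{theorem}
\begin{proof}
The construction is the one that Hitchin uses on curves \cite{Hit87,Hit92}.

First let $G=\mathrm{SO}(3)$. Put $L=K^{-1}$, and take the bundle with $\fg_P\otimes\C=L\oplus\C\oplus L^{-1}$ defined by a Hermitian metric $h$ on $L$. Let $A$ be the Chern connection, $\beta$ the tautological section of $K\otimes L$, and $\gamma=0$. The first two equations of \eqref{eqKaehler} hold. The third is $\ii F_h\wedge\omega+|\beta|^2_h\,\mathrm{vol}=0$, for a suitable constant normalisation of the norm. For $h=e^fh_0$ it becomes
\[
\tfrac12d^*df+|\beta|^2_{h_0}e^f=w,\qquad\int_Mw\,\mathrm{vol}=2\pi\,c_1(K)\cdot[\omega]>0 .
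\]
On a closed manifold, an equation $d^*df+pe^f=w$ with $p>0$ and $\int w>0$ has a smooth solution \cite{KW74}. The resulting solution of \eqref{eqKaehler} is $\mathrm{U}(1)$-invariant, since rotating $L$ multiplies $\beta$ by a unit complex number.

For general $G$, extend the structure group along the principal embedding $\mathrm{SO}(3)\subset G$. Under this subgroup, $\fg\otimes\C$ is a sum of irreducible representations of dimensions $2n_j+1\ge3$. So the solution $\Phi$ is locally irreducible, and
\[
\fg_P\otimes\C=\bigoplus_{j=1}^r\ \bigoplus_{|p|\le n_j}L^p .
\]
Let $\fp\otimes\C$ be the sum of the terms with $p\equiv n_j\pmod 2$, and $\fk\otimes\C$ the sum of the others. By \cite[Section~6]{Hit92}, this is the decomposition under the Cartan involution of the split real form. It is parallel, and $\Phi$ takes values in $(\fk,\fp)$.

In the $j$-th summand, $\ad\beta\colon L^p\to L^{p+1}\otimes K$ is an isomorphism for $p<n_j$ and is zero for $p=n_j$. So the map in Lemma~\ref{lemHyper} is surjective with kernel $\bigoplus_jK^{-n_j}$, and the first hypercohomology group is $\bigoplus_jH^1(M,K^{-n_j})$. This vanishes, because the inverse of a nef and big line bundle on a projective surface has no first cohomology \cite{Ram72}. Hence $\Phi$ is unobstructed, and Lemma~\ref{lemKuranishi} applies with $\fk+\fp=\fg_P$.

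It remains to compute $d(\fk,\fp)$. We have $p_1(\mathfrak{u})=\operatorname{ch}_2(\mathfrak{u}\otimes\C)$ for a real bundle $\mathfrak{u}$, and $\chi+\sigma=4\chi(\cO_M)$. Also $\sum_{|p|\le n}(-1)^{n-p}p^2=n(n+1)$. So
\[
d(\fk,\fp)=\sum_j\bigl(n_j(n_j+1)K^2+2\chi(\cO_M)\bigr)=2\sum_jh^0\bigl(M,K^{n_j+1}\bigr),
\]
by Riemann--Roch, Serre duality and the vanishing of $H^1$ and $H^0$ for $K^{-n_j}$. This is positive, as $K^2>0$ and $\chi(\cO_M)>0$.
\end{proof}

\subsection*{Discussions}

The solution $\Phi$ of Theorem~\ref{thmPersist} is parascalar in the sense of \cite{Cao26}. If the nearby metric $g$ admits no compatible complex structure up to sign, then by the main theorem of \cite{Cao26} none of the nearby solutions is parascalar. They nevertheless exist, and they keep the symmetry $a\mapsto-a$. In particular, on a minimal surface of general type there is a nonempty open set of metrics for which the locally irreducible solutions with $a\ne0$ are not all isolated. A perturbation that makes all of them isolated has to change more than the metric.

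For $G=\mathrm{SO}(3)$, one can more generally take $L=\cO(D)\otimes K^{-1}$ with $\beta$ vanishing along an effective divisor $D$. The group in Lemma~\ref{lemHyper} is then $H^1(M,L)\oplus H^0(D,K|_D)$. If it vanishes, such a solution deforms into a family of dimension $2(K-D)^2+2\chi(\cO_M)$. If this number is negative, Corollary~\ref{corSU2} shows that a generic metric has no solution of type $\mathfrak{sl}(2,\R)$ on the bundle. We do not determine what happens to an individual solution in the remaining cases.

Two limitations should be kept in mind. First, for a locally irreducible solution that is not full and has $\fk\ne\fp$, Theorem~\ref{thmMain} describes only its own stratum, which may lie in the closure of a larger one. Second, we do not show that the isolated solutions are finite in number, or that the other manifolds are compact. Divergent sequences of solutions are studied in \cite{Tau17}. For $\mathrm{SU}(2)$ and $\mathrm{SO}(3)$, Corollary~\ref{corSU2} lists what a count of the locally irreducible solutions for a generic metric has to include.

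\end{document}
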